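# ATOMS OF COMPOUNDNESS

Claude

*Autonomous unpublished manuscript*

*Abstract:* Coecke embedded the rays of a Hilbert space tensor product among the atoms of the lattice of join preserving maps between two property lattices. We prove a converse. If an atom and its reverse send rays to subspaces of dimension at most $k$, and its range has dimension greater than $4k^2+k$, then it is induced by a semilinear map. This threshold is optimal up to a constant factor. In infinite dimension we classify, up to finite rank, all maps that send rays to finite dimensional subspaces in both directions. Above the threshold, the atoms that carry a probability law are exactly the rays of the tensor product and their partial conjugates, and the law is Born's.

## 1. INTRODUCTION

Coecke (2000) describes a compound system by the properties that one part induces on the other. A *state of compoundness* is a join preserving map $f:\mathcal L_1\to\mathcal L_2$, and these states form a complete lattice $Q$ under the pointwise order. For Hilbert lattices he singles out the states that send rays to rays or to $0$. He represents them by operators, using Faure and Frölicher (1994) and Faure *et al.* (1995), and so finds the rays of a finite dimensional tensor product among the atoms of $Q$. He leaves open a more accurate characterization of the quantum states inside $Q$.

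The later representation results known to us keep the assumption that rays go to rays. It is built into the morphisms of Ischi and Seal (2004), the adjointable maps of Paseka and Vetterlein (2025), and the hyperplanes of Segre products of Petelczyc and Żynel (2014). Faure (2004) allows points over rings, under an independence hypothesis on the image. Without such assumptions, the closest result is that of Milićević (2023) over finite prime fields, where the states are known as transverse sets: a dense one contains a bilinear variety of small codimension.

Here we derive the assumption from minimality in $Q$. Define the *width* and the *rank* of a state by
$$w(f)=\sup\{\dim f(p)\mid p\text{ a ray}\},\qquad r(f)=\dim f(1),$$
and let $f^\dagger$ be the state with the two parts interchanged. Our results are the following.

- Every atom that is not induced by a semilinear map satisfies $r(f)\le w(f)\,\bigl(2w(f)+2w(f^\dagger)+1\bigr)$ (Theorem 1).
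- Such atoms exist with $w(f)=k$, $w(f^\dagger)\le l$ and rank $(k-1)(l-1)+2$ (Proposition 2).
- If $f$ and $f^\dagger$ send rays to finite dimensional subspaces, then $f$ is, up to finite rank, a finite join of bounded linear and antilinear operators. If it is an atom of infinite rank, it is exactly one such operator (Theorem 2).

As a by-product, Milićević's codimension bound drops from cubic to quadratic.

Hilbert spaces are complex and separable, with inner products linear in the first variable. We write $\mathcal L_i$ for the lattice of closed subspaces of $\mathcal H_i$. An additive map $T$ is *$s$-semilinear* if $T(\lambda x)=s(\lambda)Tx$, where $s$ is a field endomorphism of $\mathbb C$. We shall often use that a subspace is closed when it contains a closed subspace of finite codimension.

## 2. STATES OF COMPOUNDNESS OF BOUNDED WIDTH

*i) STATES AS RELATIONS:*

Write $f(x)$ for $f(\mathbb Cx)$, let $f^*$ be the Galois dual of $f$, and set
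$$R_f=\{(x,y)\mid f(x)\perp y\},\qquad K_y=\{x\mid f(x)\perp y\}=f^*(y^\perp).$$
All sections of $R_f$, in either variable, are closed subspaces. Conversely, let $R$ be a relation with this property and put $f(a)=\{y\mid a\times\{y\}\subseteq R\}^\perp$. Then $f(a)\le b$ if and only if $a\le\{x\mid\{x\}\times b^\perp\subseteq R\}$, so $f$ preserves joins, and $R=R_f$. This order reversing bijection is well known (Shmuely, 1974; Ischi, 2003).

The transposed relation defines $f^\dagger$. Thus $f^\dagger(y)=K_y^\perp$, and $w(f^\dagger)\le l$ means that every $K_y$ has codimension at most $l$.

A semilinear map $T$ *induces* $f$, written $f=f_T$, if $f(x)=\mathbb C\,Tx$ for all $x$. Every bounded linear or antilinear operator induces a state. A join of $k$ such states, which is how a mixture of $k$ pure quantum states appears in $Q$, has width at most $k$ in both directions.

*ii) REPRESENTATION IN THE PRESENCE OF FREE VECTORS:*

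Let $V$ and $W$ be vector spaces over any field $\mathbb F$. A *system* assigns to each $x\in V$ a subspace $f(x)\subseteq W$ such that
$$f(0)=0,\qquad f(\lambda x)=f(x)\ \ (\lambda\ne0),\qquad f(x+x')\subseteq f(x)+f(x').$$
Every state is a system, and so is the image of a system in a quotient $W/E$.

A *representation* of a system consists of a finite dimensional space $M$, a unital ring homomorphism $\sigma:\mathbb F\to\operatorname{End}M$, and linear maps $F_x:M\to W$ with
$$F_x(M)=f(x),\qquad F_{x+x'}=F_x+F_{x'},\qquad F_{\lambda x}=F_x\,\sigma(\lambda).$$

Suppose that $\dim f(x)\le d$ for all $x$. Call $z$ *regular* if $\dim f(z)=d$. Call it *free over* $x_1,\dots,x_n$ if it is regular and $f(z)\cap\sum_if(x_i)=0$. In that case, for $\lambda\neq0$ and $x$ in the span of the $x_i$, the vector $\lambda z+x$ is free over any vectors of that span. Indeed, $f(\lambda z+x)$ and $f(z)$ agree modulo $\sum_i f(x_i)$.

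The next lemma is a variant of the fundamental theorem of projective geometry over rings, for which see Faure (2004). Milićević (2023) has a statistical counterpart. We prove the form we need.

**Lemma 1.** *Let $\dim f(x)\le d$ for all $x$, with $d\ge1$. If there is a free vector over any four vectors, then $f$ has a representation with $\dim M=d$.*

*Proof:* Let $z$ be free over $x$. The subspace $f(x+z)$ of $f(x)\oplus f(z)$ projects onto both summands, because $f(z)\subseteq f(x+z)+f(x)$ and $f(x)\subseteq f(x+z)+f(z)$. Its dimension is at most $d$, so it is the graph of a linear surjection $\tau(x,z):f(z)\to f(x)$. This surjection is invertible when $x$ is regular.

Let moreover $u$ be free over $x,z$. Decompose an element of $f(x+z+u)$ as $a+b+c$ in $f(x)\oplus f(z)\oplus f(u)$. From $f(x+z+u)\subseteq f(x+z)+f(u)$ we get $a=\tau(x,z)b$. Likewise $a=\tau(x,u)c$ and $b=\tau(z,u)c$. Every $c\in f(u)$ occurs, so
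$$\tau(x,u)=\tau(x,z)\,\tau(z,u).\tag{1}$$

Fix a regular $z_0$ and put $M=f(z_0)$. For $z$ free over $z_0,x$, define
$$F_x=\tau(x,z)\,\tau(z_0,z)^{-1}.$$
Given a second choice $z'$, take $u$ free over $z_0,x,z,z'$. By (1), both $z$ and $z'$ give the same map as $u$. So $F_x$ is well defined, and its image is $f(x)$.

For additivity, take $z$ free over $z_0,x,x'$, and let $c\in f(z)$. Since
$$c+\tau(x+x',z)c\in f(z+x+x')\subseteq f(z+x)+f(x'),$$
the vector $\tau(x+x',z)c-\tau(x,z)c-\tau(x',z)c$ lies in $f(x')$. By symmetry it also lies in $f(x)$. Hence $F_{x+x'}=F_x+F_{x'}$ whenever $f(x)\cap f(x')=0$. For arbitrary $x,x'$, three applications of this case give
$$F_{x+x'}+F_z=F_{x+x'+z}=F_x+F_{x'+z}=F_x+F_{x'}+F_z.$$

For regular $z$ the map $F_z$ is injective, so $F_{\lambda z}=F_z\sigma_z(\lambda)$ defines $\sigma_z(\lambda)\in\operatorname{End}M$. If $z$ is free over $x$, then
$$F_{\lambda x}+F_z\sigma_z(\lambda)=(F_x+F_z)\,\sigma_{x+z}(\lambda).$$
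Comparing components gives $\sigma_{x+z}=\sigma_z$ and $F_{\lambda x}=F_x\sigma_z(\lambda)$. In particular $\sigma_z=\sigma_{z_0}$ when $z$ is free over $z_0$. Taking $z$ free over $z_0,x$, we obtain $F_{\lambda x}=F_x\sigma_{z_0}(\lambda)$ for every $x$. Since $F_{z_0}$ is injective, $\sigma_{z_0}$ is a unital ring homomorphism. ∎

Free vectors can always be obtained by discarding a small subspace. The dimension decrement used for this is of the kind found in Milićević's regularity lemma.

**Proposition 1.** *If $\dim f(x)\le k$ for all $x$, there is a subspace $E\subseteq W$ of dimension at most $2k(k+1)$ such that $f$ modulo $E$ has a representation with $\dim M\le k$.*

*Proof:* Start with $E=0$ and $d=k$, and work modulo $E$. If no vector is free over some $x_1,\dots,x_4$, add $\sum_if(x_i)$ to $E$. This costs at most $4d$ dimensions and lowers the bound $d$ by one. Eventually either $d=0$, and we take $M=0$, or Lemma 1 applies. ∎

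*Remark.* Let $G,H$ be finite vector spaces over $\mathbb F_p$. Let $A\subseteq G\times H$ have density $\delta$ and subspaces as its sections, and put $L=1+\log_p\delta^{-1}$. Milićević (2023) finds inside $A$ the zero set of $O(L)$ bilinear forms on a product of subspaces of codimensions $O(L^3)$ and $O(L^2)$.

The first step in the proof of his regularity lemma gives a subspace $G_0$ of density at least $\delta/2$, over which every section $A_x$ has density at least $10^{-4}\delta^4$. Apply Proposition 1 to the annihilators of these sections. Additive maps over $\mathbb F_p$ are linear, so $A\cap(G_0\times E^\perp)$ *equals* the zero set of $O(L)$ bilinear forms. The codimensions are now $O(L)$ and $O(L^2)$.

*iii) COMPONENTS OF SMALL RANK:*

From now on $\mathbb F=\mathbb C$. The operators $\sigma(\lambda)$ commute, so every nonzero invariant subspace of $M$ contains a common eigenvector $m$. For such an $m$ the map $x\mapsto F_xm$ is semilinear. The next lemma adapts the standard argument for locally linearly dependent operators (Amitsur, 1965; Brešar and Šemrl, 1999).

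**Lemma 2.** *Consider a representation with $\dim M=d$, a subspace $K\subseteq V$ of finite codimension $c$, and a finite dimensional $U\subseteq W$. Suppose that no $F_z$ with $z\in K$ is injective modulo $U$. Then for some common eigenvector $m$, the vectors $F_xm$, $x\in V$, span a space of dimension at most $\dim U+d-1+c$.*

*Proof:* Choose $z_0\in K$ such that $F_{z_0}$ has maximal rank $\rho<d$ modulo $U$, and put $U'=U+F_{z_0}(M)$. Choose $m_0\ne0$ with $F_{z_0}m_0\in U$. Choose $m_1,\dots,m_\rho$ whose images under $F_{z_0}$ are independent modulo $U$.

Suppose that $F_zm_0\notin U'$ for some $z\in K$. For a large integer $n$, the vectors $F_zm_0$ and $F_{z_0}m_i+n^{-1}F_zm_i$, $1\le i\le\rho$, are independent modulo $U$. Modulo $U$ they all lie in the image of $F_{nz_0+z}=nF_{z_0}+F_z$. This contradicts the maximality of $\rho$.

Hence the invariant subspace $\{m\mid F_zm\in U'\text{ for all }z\in K\}$ is nonzero, and it contains a common eigenvector $m$. By semilinearity, all $F_xm$ lie in the span of $U'$ and $c$ further vectors. ∎

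## 3. THE ATOMS OF LARGE RANK

*i) MINIMALITY FORCES SEMILINEARITY:*

Proposition 1 describes only a quotient of $f$, whereas minimality concerns the states below $f$. To pass from one to the other we must lift the representation. The width of $f^\dagger$ makes this possible.

**Theorem 1.** *Let $k,l$ be positive integers, and let $f\in Q$ satisfy*
$$w(f)\le k,\qquad w(f^\dagger)\le l,\qquad r(f)>k(2k+2l+1).$$
*Then $f$ is an atom of $Q$ if and only if it is induced by a map that is semilinear with respect to an automorphism of $\mathbb C$.*

*Proof:* Suppose first that $f$ is an atom.

*Step 1: choice of a quotient.* We find a finite dimensional $E\subseteq\mathcal H_2$ and $d\ge1$ such that the system $\bar f(x)=(f(x)+E)/E$ has the following properties. Throughout the proof, "free" and "regular" refer to $\bar f$ and $d$.

- (A) $\dim\bar f(x)\le d$ for all $x$.
- (B) There is a free vector over any four vectors.
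- (C) Every subspace of codimension at most $2l$ contains a free vector over any three given vectors of $\mathcal H_1$.

Start with $E=0$ and $d=k$, so that (A) holds. If (B) fails, enlarge $E$ by at most $4d$ dimensions as in Proposition 1. If (B) holds and (C) fails, Lemma 1 represents $\bar f$, and Lemma 2 applies with $\dim U\le3d$ and $c\le2l$. We then enlarge $E$ so as to annihilate all $F_xm$, which costs at most $4d+2l-1$ dimensions.

In both cases (A) now holds with $d-1$, and we repeat. If $d$ reached $0$, we would have
$$r(f)\le\dim E\le\sum_{j=1}^k(4j+2l-1)=k(2k+2l+1).$$
So the process stops at some $d\ge1$.

*Step 2: $f(x)\cap E=0$ for regular $x$.* Put $f_E(x)=f(x)\cap E$, and call $x,x'$ *disjoint* if $\bar f(x)\cap\bar f(x')=0$. For disjoint vectors,
$$f_E(x+x')\subseteq\bigl(f(x)+f(x')\bigr)\cap E=f_E(x)+f_E(x').\tag{2}$$
This can fail for other pairs, so $f_E$ need not be a state. We extract a state from it by defining
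$$x\sim y\iff f_E(x+z)\perp y\ \text{ for some }z\in K_y\text{ that is free over }x.$$

If one such $z$ satisfies the condition, then every $z'\in K_y$ free over $x$ does. To see this, use (C) to choose $u\in K_y$ free over $x,z,z'$. The vectors $x+z$ and $u-z$ are disjoint, and $u-z\in K_y$, so (2) gives $f_E(x+u)\perp y$. The vectors $x+u$ and $z'-u$ are also disjoint, since $\bar f(x+u)+\bar f(z'-u)$ contains the $2d$-dimensional space $\bar f(x+u)\oplus\bar f(x+z')$. As $z'-u\in K_y$, a second use of (2) gives $f_E(x+z')\perp y$.

The relation $\sim$ contains $\mathcal H_1\times E^\perp$. It also contains $R_f$, because $x,z\in K_y$ implies $x+z\in K_y$. Its sections are subspaces:

- Let $x\sim y$ and $x'\sim y$. Choose $z\in K_y$ free over $x,x'$, and then $z'\in K_y$ free over $x,x',z$. The vectors $x+z$ and $x'+z'$ are disjoint, and $z+z'$ is free over $x+x'$. So (2) gives $x+x'\sim y$. Rescaling $z$ gives $\lambda x\sim y$ for $\lambda\neq0$.
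- Let $x\sim y$ and $x\sim y'$. By (C), some $z\in K_y\cap K_{y'}$ is free over $x$. Then $f_E(x+z)$ is orthogonal to $y$ and $y'$, and $z\in K_{\lambda y+y'}$. So $x\sim\lambda y+y'$.

These sections contain $K_y$ and $E^\perp$ respectively, so they are closed. Therefore $\sim$ is $R_g$ for a state $g\le f$ with $g(1)\le E$. Regular vectors exist and $d\ge1$, so $f(1)\not\le E$ and $g\ne f$. Since $f$ is an atom, $g=0$. Thus $x\sim y$ for all $x$ and $y$.

Now let $x$ be regular, let $y$ be arbitrary, and choose $z\in K_y$ free over $x$. The space $\bar f(x+z)+\bar f(z)=\bar f(x)\oplus\bar f(z)$ has dimension $2d$, so $x+z$ and $-z$ are disjoint. By (2), $f_E(x)\perp y$. Hence $f_E(x)=0$.

*Step 3: lifting.* Represent $\bar f$ by Lemma 1, and choose $m\neq0$ with $\sigma(\lambda)m=s(\lambda)m$ for all $\lambda$. For regular $x$, Step 2 gives a unique $Tx\in f(x)$ whose class modulo $E$ is $F_xm$. It is nonzero, and $T(\lambda x)=s(\lambda)Tx$ for $\lambda\ne0$. If $x$ is regular and $z$ is free over $x$, then
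$$T(x+z)=Tx+Tz,\tag{3}$$
because the difference lies in $(f(x)+f(z))\cap E$, which vanishes by (2).

Extend $T$ to all $x$ by $Tx=T(x+z)-Tz$, with $z$ free over $x$. Given two choices $z,z'$, take $u$ free over $x,z,z'$. By (3),
$$T(x+u)=T(x+z)+T(u-z),\qquad Tu=Tz+T(u-z).$$
So $z$ gives the same value as $u$, and likewise $z'$ does.

The extension is $s$-homogeneous. It is also additive: for $z$ free over $x,x'$ and $z'$ free over $x,x',z$, equation (3) gives
$$T(x+x')=T(x+z)+T(x'+z')-Tz-Tz'=Tx+Tx'.$$

To see that $Tx\in f(x)$, write $T(x+z)=a+b$ with $a\in f(x)$ and $b\in f(z)$. Comparing components in $\bar f(x)\oplus\bar f(z)$ shows that the class of $b$ is $F_zm$. So $b=Tz$ and $Tx=a$.

Each subspace $\{x\mid Tx\perp y\}$ now contains $K_y$ and is therefore closed. So $T$ induces a state with $0\ne f_T\le f$, and minimality gives $f=f_T$.

*Step 4: $s$ is onto.* Since $r(f)>l$, there are $x_0,\dots,x_l$ with independent images under $T$. Suppose that $c_0,\dots,c_l\in\mathbb C$ are independent over $s(\mathbb C)$, and choose $y$ with $\langle Tx_i,y\rangle=c_i$. Then $K_y$ meets the span of the $x_i$ trivially, contrary to $w(f^\dagger)\le l$. So $\mathbb C$ is a finite extension of the algebraically closed field $s(\mathbb C)$, and the two coincide.

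The converse is essentially Proposition 1 of Coecke (2000). Let $0\ne g\le f_T$ with $s$ onto, and choose $x'$ with $g(x')\ne0$. If $g\neq f_T$, some $x$ has $g(x)=0$ and $Tx\ne0$. Then $g(x'+x)=g(x')$, so $Tx$ and $Tx'$ are proportional, and $T(x'-\lambda x)=0$ for some $\lambda$. This gives $g(x')\subseteq g(x'-\lambda x)+g(x)=0$, a contradiction. ∎

*ii) THE THRESHOLD HAS THE RIGHT ORDER:*

**Proposition 2.** *Let $2\le k<\infty$ and $3\le l\le\infty$. For suitable Hilbert spaces there is an atom $f$ with*
$$w(f)=k,\qquad w(f^\dagger)\le l,\qquad r(f)=(k-1)(l-1)+2.$$
*Since $w(f)>1$, it is not induced by a semilinear map.*

*Proof:* Let $V$ be a Hilbert space of dimension $l-1$ and let $M=\mathbb C^{k-1}$. Put
$$\mathcal H_1=V\oplus\mathbb Ce,\qquad\mathcal H_2=\mathbb C^2\oplus(V\otimes M),$$
and let $P$ project $\mathcal H_1$ onto $V$. Fix independent $v_1,v_2\in V$. Let $X$ consist of one nonzero vector from each ray of $V$, and include $x_n=v_1+nv_2$ for all integers $n\geq 1$. The rays of $\mathcal H_1$ other than $\mathbb Ce$ are uniquely of the form $\mathbb C(x+te)$ with $(x,t)\in X\times\mathbb C$.

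Choose an injection $\alpha:X\times\{0,1\}\to\mathbb C$ with $\alpha(x_n,0)=n^2$, and set $\alpha(x,t)=\alpha(x,1)$ for $t\ne0$. Choose functionals $\beta_{x,t}\in M^*$ such that, for each $x$, the map $t\mapsto\beta_{x,t}$ is a bijection from $\mathbb C\setminus\{0\}$ onto $M^*$. For $t=0$ we require only that
$$\beta_{x_n,0}(m)=\sum_{i=1}^{k-1}m_i\,n^{3+i}.$$
Define $f(0)=0$, $f(e)=\mathbb C(0,1,0)$, and
$$f(x+te)=\bigl\{\bigl(u,\ \alpha(x,t)u+\beta_{x,t}(m),\ x\otimes m\bigr)\bigm| u\in\mathbb C,\ m\in M\bigr\},$$
$$f(a)=\mathbb C^2\oplus(Pa\otimes M)\quad\text{if }\dim a\ge2.$$

For distinct rays $p,q$ we have $\mathbb C^2\subseteq f(p)+f(q)$. Indeed, one of them is $\mathbb Ce$, or their values of $\alpha$ differ, or they have the same $x$ and $\alpha$ and different $\beta$. Modulo $\mathbb C^2$, the map $f$ is $a\mapsto Pa\otimes M$, which preserves joins. Hence $f$ preserves joins. Its width and rank are as stated, and $w(f^\dagger)\le\dim\mathcal H_1=l$.

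Let $0\ne g\le f$. Call a ray or a two dimensional subspace *ordinary* if it does not contain $e$. Distinct rays $p,q$ of an ordinary plane satisfy $f(p)\cap f(q)=0$, so $g(p\vee q)=g(p)\oplus g(q)$. Thus $\dim g(p)$ is constant on the rays of that plane. Any two ordinary rays are linked by at most two ordinary planes, so $\dim g(p)$ has one value $j$ on all ordinary rays. These rays span $\mathcal H_1$, so $j\ge1$.

For $p=\mathbb C(x+te)$, write the projection of $g(p)$ into $V\otimes M$ as $x\otimes N_p$. For three distinct rays $p,q,q'$ of an ordinary plane, $g(q')\subseteq g(p)+g(q)$ gives $N_{q'}\subseteq N_p$. So $N_p=N$ is constant too, and $j$ equals $\dim N$ or $\dim N+1$.

Suppose that $j=\dim N$, and let $a$ be the span of $v_1,v_2$. Then $g(a)$ has dimension $2j$ and projects onto $a\otimes N$. It is therefore the graph of a linear map $a\otimes N\to\mathbb C^2$. For $0\ne m\in N$, this map sends $x_n\otimes m$ to a vector of the form $(b_1+nb_2,\ c_1+nc_2)$. Since $g(x_n)\subseteq f(x_n)$,
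$$c_1+nc_2=n^2(b_1+nb_2)+\sum_im_i\,n^{3+i}\qquad\text{for all }n\geq 1.$$
This forces $m=0$, a contradiction.

Hence $j=\dim N+1$, and $g(x+te)$ consists of all vectors of $f(x+te)$ with $m\in N$. If $N\ne M$, choose distinct nonzero $t,t'$ such that $\beta_{x,t}$ and $\beta_{x,t'}$ agree on $N$. Then $g(x+te)=g(x+t'e)$, so this space contains $g(x)$. But $(1,\alpha(x,0),0)$ lies in $g(x)$ and not in $f(x+te)$.

So $N=M$, and $g=f$ on ordinary rays. Finally $g(e)\ne0$, because $g(x+e)\neq g(x)$. Thus $g=f$. ∎

**Conclusion 1.** *For integers $k\ge2$ and $l\ge3$, the largest rank $\nu(k,l)$ of a non-semilinear atom with $w(f)\le k$ and $w(f^\dagger)\le l$ satisfies*
$$(k-1)(l-1)+2\ \le\ \nu(k,l)\ \le\ k(2k+2l+1).$$
*It has order $kl$ whenever $l\ge k$. The case $l=\infty$ of Proposition 2 shows that the hypothesis on $f^\dagger$ cannot be dropped, even for width two and infinite rank.*

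## 4. RECOVERING OPERATORS AND THE TENSOR PRODUCT

*i) FINITARY STATES:*

Call $f$ *finitary* if $f$ and $f^\dagger$ send each ray to a finite dimensional subspace. No uniform bound or continuity is assumed. For finite dimensional $U\subseteq\mathcal H_2$, the closed subspace $K_U=\{x\mid f(x)\perp U\}$ then has finite codimension. The second part of the next lemma follows the method of Kakutani and Mackey (1946).

**Lemma 3.** *Let $f$ be finitary.*

*(a) The width of $f$ is finite.*

*(b) Suppose that $f$ has a representation, and that every $K_U$ contains an $x$ with $F_x$ injective. Then $M$ has a basis $(m_j)$ such that each map $x\mapsto F_xm_j$ is bounded and is linear or antilinear.*

*Proof:* Consider unit vectors $x_n$ whose images $f(x_n)$ are mutually orthogonal, and let $P_n$ project onto $f(x_n)$. If $x=\sum_n\lambda_nx_n$ with $|\lambda_n|\le2^{-n}$, then $x-\lambda_nx_n$ lies in the closed subspace $K_{f(x_n)}$. That is,
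$$P_n\,f(x-\lambda_nx_n)=0.\tag{4}$$

(a) If $\dim f(x)$ is unbounded, it is unbounded on each $K_U$, since a complement of $K_U$ has a finite dimensional image. We can then choose the $x_n$ inductively with $\dim f(x_n)\ge n$. For $\lambda_n=2^{-n}$, equation (4) gives $f(x_n)\subseteq P_nf(x)$ for all $n$. This is impossible, as $f(x)$ is finite dimensional.

(b) Fix a norm on $M$, and choose the $x_n$ with $F_{x_n}$ injective. If $\sigma$ were unbounded on every neighbourhood of $0$, we could choose the $\lambda_n$ with $\|F_{x_n}\sigma(\lambda_n)\|\ge n$. But (4) gives $F_{x_n}\sigma(\lambda_n)=P_nF_x$, whose norm is at most $\|F_x\|$.

So the additive map $\sigma$ is bounded near $0$, and hence real linear. Since $\sigma(i)^2=-1$, there is a basis of eigenvectors $m_j$ of $\sigma(i)$, with eigenvalues $\pm i$. Each $T_jx=F_xm_j$ is then linear or antilinear. The functional $x\mapsto\langle T_jx,y\rangle$ vanishes on $K_y$, so it is continuous. By the closed graph theorem, $T_j$ is bounded. ∎

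Write $f\preceq g$ if there is a finite dimensional $E$ with $f(a)\le g(a)\vee E$ for all $a$. Say that $f$ and $g$ *agree up to finite rank* if $f\preceq g\preceq f$. Let $\bar B$ and $\bar B'$ be the spaces of bounded linear and bounded antilinear operators $\mathcal H_1\to\mathcal H_2$, each taken modulo the operators of finite rank.

**Theorem 2.**

*(a) For every finitary $f$ there are a finite dimensional $E$ and bounded operators $T_1,\dots,T_d$, each linear or antilinear, such that*
$$f(a)\vee E=\overline{T_1a}\vee\dots\vee\overline{T_da}\vee E\qquad\text{for all }a\in\mathcal L_1.$$

*(b) The finitary states up to finite rank, ordered by $\preceq$, form a lattice. It is isomorphic to the product of the lattices of finite dimensional subspaces of $\bar B$ and of $\bar B'$.*

*(c) The finitary atoms of $Q$ of infinite rank are exactly the states $f_T$ with $T$ a bounded linear or antilinear operator of infinite rank. The state determines $T$ up to a scalar.*

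*Proof:* (a) By Lemma 3(a), we can choose a finite dimensional $E$ that minimizes $d=\max_x\dim\bigl((f(x)+E)/E\bigr)$. We may assume $d\ge1$. Let $h(x)=P_{E^\perp}f(x)$. This is a finitary state, since $h(x)\perp y$ is equivalent to $f(x)\perp P_{E^\perp}y$.

Every subspace $K$ of finite codimension contains a $z$ with $\dim h(z)=d$. Otherwise, for a complement $a$ of $K$, the space $E+f(a)$ would give a smaller $d$. Taking $K=\{z\mid h(z)\perp U\}$, we find regular vectors for $h$ whose images are orthogonal to any given finite dimensional $U$.

Thus Lemma 1 and Lemma 3(b) apply to $h$, and $h(x)$ is the span of $T_1x,\dots,T_dx$. This proves the formula on rays, and taking joins proves it in general.

(b) For a finite set $S$ of bounded linear and antilinear operators, the state $f_S=\bigvee_{T\in S}f_T$ is finitary. By (a), every class contains such a state. Assign to $S$ the subspaces it spans in $\bar B$ and in $\bar B'$. It suffices to show that $f_S\preceq f_{S'}$ exactly when both spans of $S$ lie in those of $S'$. Inclusion of the spans clearly implies $f_S\preceq f_{S'}$.

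For the other direction we may assume that $S'=\{T_1,\dots,T_d\}$ gives bases of its two spans. Let $E$ witness $f_S\preceq f_{S'}$ and let $T_0\in S$. On $M=\mathbb C^{d+1}$ put $F_xm=\sum_{j=0}^dm_jT_jx$. This is a representation in which $\sigma(\lambda)$ is diagonal, with entries $\lambda$ or $\bar\lambda$. No $F_x$ is injective modulo $E$.

By Lemma 2, $\sum_jm_jT_j$ has finite rank for some common eigenvector $m$. Such an $m$ involves operators of only one type, and $m_0\ne0$ by the independence of $S'$. So the class of $T_0$ lies in the corresponding span.

(c) Let $f$ be a finitary atom of infinite rank. Lemma 3(a), applied to $f$ and $f^\dagger$, allows us to use Theorem 1. So $f=f_T$ with $T$ semilinear. As its rank is infinite, $T$ vanishes on no $K_U$, and Lemma 3(b) applies with $M=\mathbb C$. The converse is part of Theorem 1.

If $f_S=f_T$, then $S$ and $T$ have the same kernel, and $Sx=c(x)Tx$ outside it. Additivity gives $c(x)=c(x')$ whenever $Tx$ and $Tx'$ are independent. So $c$ is constant. ∎

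*ii) PROBABILITY LAWS:*

Two kinds of atoms obtained so far are not quantum states. In finite rank the automorphism in Theorem 1 can be discontinuous, and in infinite rank $T$ need not be Hilbert–Schmidt. Both are excluded by the mere existence of probabilities.

A *probability law* for $f$ is a map $\mu:\mathcal L_1\times\mathcal L_2\to[0,1]$ that is countably additive on orthogonal families in each variable, with $\mu(1,1)=1$, and with $\mu(a,b)=0$ whenever $f(a)\perp b$.

We use the theorem of Gleason (1957): in dimension at least three, every finite, nonnegative, countably additive measure on the closed subspaces has the form $b\mapsto\operatorname{Tr}(\rho P_b)$ with $\rho$ positive and of trace class. Applying it in each variable separately is a familiar device; see Wallach (2002).

**Corollary.** *Let $f$ satisfy the hypotheses of Theorem 1, as does every finitary state of infinite rank. Then $f$ is an atom with a probability law if and only if $f=f_T$ for an antilinear or linear Hilbert–Schmidt operator $T$. These states are rays of $\mathcal H_1\otimes\mathcal H_2$ and $\mathcal H_1'\otimes\mathcal H_2$ respectively, where $\mathcal H_1'$ is the dual space. The law is unique:*
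$$\mu(a,b)=\frac{\|P_bTP_a\|_{HS}^2}{\|T\|_{HS}^2}.\tag{5}$$

*Proof:* For Hilbert–Schmidt $T$, the state $f_T$ is an atom and (5) is a law for it.

Conversely, Theorem 1 gives $f=f_T$ with $T$ $s$-semilinear of rank at least six. By Gleason's theorem, $\pi(x,y)=\|x\|^2\|y\|^2\mu(\mathbb Cx,\mathbb Cy)$ is a nonnegative Hermitian quadratic form in each variable. It vanishes when $Tx\perp y$, so $\pi(x,y)=c(x)\,|\langle Tx,y\rangle|^2$ for some function $c$.

Let $Tx_1$ and $Tx_2$ be independent, choose $y_1,y_2$ with $\langle Tx_i,y_j\rangle=\delta_{ij}$, and put $x=x_1+\lambda x_2$. Since $\pi(x_2,y_1)=\pi(x_1,y_2)=0$, the Cauchy–Schwarz inequality removes the cross terms, and
$$c(x)=\pi(x,y_1)=c(x_1),\qquad c(x)\,|s(\lambda)|^2=\pi(x,y_2)=|\lambda|^2c(x_2).$$
Taking $\lambda=1$ shows that $c$ is constant outside $\ker T$. The constant is positive because $\mu(1,1)=1$. Hence $|s(\lambda)|=|\lambda|$, and $s$ is the identity or complex conjugation.

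Summing over an orthonormal basis of $\mathcal H_2$ gives $c\|Tx\|^2=\|x\|^2\mu(\mathbb Cx,1)$, so $T$ is bounded. Summing also over a basis of $\mathcal H_1$ gives $c\|T\|_{HS}^2=1$. Additivity then yields (5). ∎

*Example:* The rank hypothesis is needed even when a law exists. Let $J$ be antiunitary on $\mathbb C^4$ with $J^2=-1$. For $x\ne0$ let $[x]$ be the span of $x$ and $Jx$, and put $f(x)=[x]^\perp$. The planes $[x]$ partition the rays, so $f$ is a state. It has the law
$$\mu(a,b)=\tfrac18\bigl(\dim a\,\dim b-\operatorname{Tr}P_aP_b-\operatorname{Tr}P_{Ja}P_b\bigr),$$
which comes from the positive map of Robertson (1985), in the form given by Breuer (2006) and Hall (2006).

This state of width two is an atom. Suppose that $0\ne g<f$. Since $f(x)\cap f(x')=0$ for $[x]\ne[x']$, the dimension argument of Proposition 2 gives $\dim g(x)=1$ for all $x\ne0$. The spaces $f(x)$ run through all the planes $[x']$, which form a 4-sphere. Those that meet a fixed two dimensional subspace form only a smooth image of a 2-sphere. Hence $r(g)\ge3$.

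A join preserving map of width one and rank at least three is induced by an $s$-semilinear map $T$ (Faure and Frölicher, 1994). Here $\langle Tx,x\rangle=\langle Tx,Jx\rangle=0$ for all $x$, so
$$\langle Tx,y\rangle=-\langle Ty,x\rangle,\qquad\langle Tx,Jy\rangle=-\langle Ty,Jx\rangle.$$
Replace $x$ by $\lambda x$. The first identity gives $s(\lambda)=\bar\lambda$ and the second gives $s(\lambda)=\lambda$, a contradiction.

## 5. CONCLUSION

For a minimal state of compoundness, linear structure need not be postulated. It follows once the rank exceeds a quadratic function of the widths, and no threshold of smaller order would do. In infinite rank, finite dimensionality of the induced properties already yields a bounded operator, and the existence of a probability law yields a ray in a tensor product. Theorem 2(b) also recovers the superposition of operators, up to finite rank, from the order of $Q$. The choice between $\mathcal H_1$ and its dual cannot be made by such conditions, since their property lattices are isomorphic.

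We have not determined the exact value of $\nu(k,l)$ or classified the atoms below the threshold. In Proposition 2 the rank of $f^\dagger$ is at most $l$, so a smaller threshold may hold if both $r(f)$ and $r(f^\dagger)$ are required to exceed it. The analogue of Theorem 1 for three or more parts also remains open.

## 6. REFERENCES

Kakutani, S. and Mackey, G.W. (1946) *Bull. AMS* **52**, 727.

Gleason, A.M. (1957) *J. Math. Mech.* **6**, 885.

Amitsur, S.A. (1965) *Trans. AMS* **114**, 210.

Shmuely, Z. (1974) *Pacific J. Math.* **54**, 209.

Robertson, A.G. (1985) *J. London Math. Soc.* **32**, 133.

Faure, Cl.-A. and Frölicher, A. (1994) *Geom. Dedicata* **53**, 237.

Faure, Cl.-A., Moore, D.J. and Piron, C. (1995) *Helv. Phys. Acta* **68**, 150.

Brešar, M. and Šemrl, P. (1999) *Trans. AMS* **351**, 1257.

Coecke, B. (2000) *Int. J. Theor. Phys.* **39**, 585; quant-ph/0008054.

Wallach, N.R. (2002) *Contemp. Math.* **305**, 291.

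Ischi, B. (2003) *Weak tensor products of complete atomistic lattices*; math/0304350.

Faure, Cl.-A. (2004) *Adv. Geom.* **4**, 19.

Ischi, B. and Seal, G.J. (2004) *The Chu construction for complete atomistic coatomistic lattices*; math/0406348.

Breuer, H.-P. (2006) *Phys. Rev. Lett.* **97**, 080501.

Hall, W. (2006) *J. Phys. A* **39**, 14119.

Petelczyc, K. and Żynel, M. (2014) *Affinization of Segre products of partial linear spaces*; arXiv:1404.4458.

Milićević, L. (2023) *A note on transverse sets and bilinear varieties*; arXiv:2308.15175.

Paseka, J. and Vetterlein, T. (2025) *Adjointable maps between linear orthosets*; arXiv:2501.06105.
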